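\documentclass[pra,onecolumn,amsfonts,amsmath]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Static Structure Factor and the Threshold for Impurity-Induced Bunching\\ of Bosons on a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the static structure factor $S(p)$ of $N$ repulsive bosons that share a one-dimensional ring with a mobile impurity. A Jastrow treatment of three atoms has indicated that the impurity makes the bosons bunch and produces a low-momentum peak. We prove, for the exact ground state of this non-integrable system, that at large $N$ the structure factor is the Bogoliubov function plus the squared form factor of the depletion cloud. The convergence is uniform in the momentum and in the impurity coupling $g$, including $g=\infty$, and the limit does not depend on the impurity mass. This gives a sharp threshold. With the majority coupling $g'$ in units of $\hbar^2/mL$, the structure factor at the lowest momenta stays above one when $g'<4$ and $g/\sqrt N>g'(4-\sqrt{g'})/(4-2\sqrt{g'})$, and it falls below one on the other side of this boundary. For $g'=0$ we show that $S(p)\ge1$ at every $N$.
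\end{abstract}

\maketitle

\section{Introduction}

The static structure factor $S(p)$ is a direct probe of density correlations in a cold gas. A value above one means that the atoms bunch at wavelength $2\pi/p$. For weak repulsion Bogoliubov theory gives $S<1$ \cite{bogoliubov,lieb}, and bunching is normally a sign of attraction. In the attractive Lieb-Liniger gas, for instance, $S$ is dominated by the squared form factor of a bright soliton \cite{caux,castin}.

Barfknecht, Brouzos and Foerster \cite{bbf} found that a purely repulsive mixture can also have $S>1$. They used a Jastrow ansatz for two bosons and one impurity on a ring, and they expected many of their results to persist with more atoms. Related bunching occurs in trapped few-body mixtures \cite{trap,anhtai}. With many bosons the model becomes the one-dimensional Bose polaron. Its energy and the density around the impurity have been studied by Monte Carlo methods \cite{parisi}, by mean-field theory \cite{volosniev,panochko,jager} and by flow equations \cite{brauneis}. The rigorous derivations in \cite{mysliwy,lampart,spruck} concern regimes in which the impurity couples linearly to the phonons. To our knowledge, it has remained open whether the peak survives in the exact many-body ground state, and for which couplings.

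In this work we answer this question at large $N$. We obtain the whole function $S(p)$ for any strength of the impurity repulsion, with no assumption on the form of the wave function. The peak survives only if the impurity coupling is at least of order $\sqrt N$ and the majority coupling is below an explicit number. The proof combines an exact equation of motion with an estimate of the stress tensor in states of low energy. The estimate is derived in the Appendices. We also prove a bunching inequality for non-interacting bosons, which includes the three-atom system.

\section{System Hamiltonian and Low-Energy States}

We take $N$ bosons of unit mass and an impurity of mass $M>0$ on a ring of unit length, with $\hbar=1$:
\begin{equation}\label{H}
H=-\frac12\sum_{j=1}^N\partial_{x_j}^2-\frac1{2M}\partial_y^2+g\sum_j\delta(x_j-y)+g'\sum_{i<j}\delta(x_i-x_j).
\end{equation}
Here $g\in[0,\infty]$ and $g'\ge0$. The ground state $\psi$ is unique and non-negative, and we normalize it. For $p\in2\pi\mathbb Z\setminus\{0\}$ the structure factor of the bosons is
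\begin{equation}
S(p)=\frac1N\Big\|\sum_je^{-ipx_j}\psi\Big\|^2=1+(N-1)\langle\cos p(x_1-x_2)\rangle .
\end{equation}
Ref.~\cite{bbf} has $N=2$, $M=1$ and a different positive prefactor in the last term, so the condition $S>1$ is the same.

For $g'>0$ we measure lengths in healing lengths and energies in units of $g'N$. Set
\begin{equation}
\ell=\sqrt{g'N},\qquad n=\sqrt{N/g'},\qquad \eta=g/\ell,\qquad k=p/\ell .
\end{equation}
The ring then has length $\ell$, the density is $n$, and the two couplings in Eq.~(\ref{H}) become $\eta$ and $1/n$. Note that $N=n\ell=g'n^2$. The Bogoliubov dispersion and structure factor are
\begin{equation}
\omega_k=\tfrac12|k|\sqrt{k^2+4},\qquad S_B(k)=\frac{k^2}{2\omega_k}=\frac{|k|}{\sqrt{k^2+4}} .
\end{equation}

\subsection{Underlying Physics}

The impurity digs a hole in the gas. The profile of the hole is described by the Gross-Pitaevskii functional \cite{hakim}
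\begin{equation}\label{GP}
\tfrac12\int_{\mathbb R}\big[u'^2+(1-u^2)^2\big]dx+\eta\,u(0)^2,\qquad u\ge0,
\end{equation}
with $u(0)=0$ imposed when $\eta=\infty$. On each half-line we have $\frac12[u'^2+(1-u^2)^2]\ge|u'(1-u^2)|$, which leaves a strictly convex minimization over $u(0)\in[0,1]$. The unique minimizer is
\begin{equation}\label{phi}
\varphi(x)=\tanh(|x|+\operatorname{artanh}t),\qquad 1-t^2=\eta t,\qquad 0\le t\le1 .
\end{equation}
We call $f=1-\varphi^2$ the cloud and write $\hat f_\eta(k)=\int f(x)\cos kx\,dx$. Then $|\varphi'|=f$, $\hat f_\eta(0)=2(1-t)$, and the minimum of Eq.~(\ref{GP}) is $e_I=\int f^2+t(1-t^2)$. Direct differentiation gives
\begin{equation}\label{balance}
f-\tfrac14f''=\tfrac32f^2+t(1-t^2)\,\delta(x).
\end{equation}
The function $\hat f_\eta(k)$ is continuous on $[0,\infty]^2$ and vanishes at $k=\infty$.

If the cloud moved rigidly with the impurity, it would add $n^2\hat f^2/N=\hat f^2/g'$ to $S$. Energy estimates do not suffice to confirm this picture. At fixed $g'$, a density wave that changes $S(2\pi)$ by order one costs an energy of order one, while the cloud and the zero-point motion both have energies of order $n$. Quantum fluctuations also give the cloud an algebraic tail \cite{petkovic}, which could matter at low momentum. We therefore work with the balance of forces, for which an accuracy $o(n)$ is enough.

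\subsection{Energy and Stress}

All limits below are taken along sequences of systems with
\begin{equation}\label{seq}
\ell\to\infty,\qquad g'=\ell/n\le g_0,\qquad \eta\to\bar\eta\in[0,\infty],\qquad k\to\bar k\in[0,\infty],
\end{equation}
where each $\eta$ is finite and each $k>0$ is an allowed momentum. In the proofs $\varphi$, $f$, $t$ and $e_I$ refer to $\bar\eta$, and $\hat f$ stands for $\hat f_{\bar\eta}(\bar k)$. Constants $C$ may depend on $M$ and $g_0$. Inequalities between operators are meant as quadratic forms.

Weights and intervals are attached to the impurity. Thus $\rho(h)=\sum_jh(x_j-y)$ and $\rho_0=\sum_j\delta(x_j-y)$. For a weight $a$, define
\begin{align}
T[a]&=-\tfrac12\sum_j\partial_{x_j}a(x_j-y)\partial_{x_j},\nonumber\\
V[a]&=\frac1n\sum_{i<j}a(x_i-y)\delta(x_i-x_j)-\rho(a)+\frac n2\int a,\nonumber\\
P[a]&=2T[a]+V[a]+a(0)\,\eta\rho_0 .
\end{align}
A subscript $I$ restricts the weight to the interval $I$, and an omitted weight equals one. With $T_y=-\partial_y^2/2M$ we have
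\begin{equation}\label{split}
H-N/2=T_y+T+V+\eta\rho_0 .
\end{equation}
The operator $P$ is the part of the bosonic stress tensor that remains when the terms linear in the density are removed.

Let $E$ be the ground state energy and $\Omega=H-E$. We call a sequence of states $\Phi$ \emph{soft} if $\|\Phi\|$ is bounded and $\langle\Phi,\Omega\Phi\rangle=o(n)$.

\begin{proposition}\label{stress}
Let $h$ be smooth with compact support, and let $a$ be real and continuous with $|a|\le1$. Then
\begin{equation}\label{apriori}
T_y\le C(n+\Omega),\qquad \pm P[a]\le C(n+\Omega),\qquad \rho(h)^2\le C_h\,n(n+\Omega).
\end{equation}
If $\bar k<\infty$ and $\Phi,\Psi$ are soft, then $\langle\Phi,T_y\Phi\rangle=o(n)$ and
\begin{align}
n^{-1}\langle\Phi,\rho(h)\Psi\rangle&=\langle\Phi,\Psi\rangle\int h\varphi^2+o(1),\label{dens}\\
n^{-1}\langle\Phi,P[e^{-ikx}]\Psi\rangle&=(1+\bar k^2/4)\,\hat f\,\langle\Phi,\Psi\rangle+o(1).\label{press}
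\end{align}
\end{proposition}

Eq.~(\ref{press}) is the essential statement. The zero-point pressure, summed over the ring, is as large as the stress of the cloud. It is spread evenly enough, however, to drop out at every $k\ne0$.

\section{Measurable Quantities}

\subsection{Static Structure Factor}

\begin{theorem}\label{main}
Fix $M>0$ and $g_0<\infty$. For every $\epsilon>0$ there is a $\mu_0$ such that, whenever $0<g'\le g_0$ and $g'N\ge\mu_0$,
\begin{equation}\label{result}
\left|S(p)-\frac{|k|}{\sqrt{k^2+4}}-\frac{\hat f_\eta(k)^2}{g'}\right|\le\frac{\epsilon}{g'},\qquad k=\frac p{\sqrt{g'N}},\quad\eta=\frac g{\sqrt{g'N}},
\end{equation}
for all $p\in2\pi\mathbb Z\setminus\{0\}$ and all $g\in[0,\infty]$.
\end{theorem}

\emph{Proof.} At fixed $N$ and $g'$ the ground state converges as $g\to\infty$, by monotone convergence of forms, so we may take $g$ finite. By compactness it suffices to show that $g'(S-S_B)\to\hat f^2$ along every sequence (\ref{seq}). Put
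\begin{equation}
\xi=\frac1n\Big(\sum_je^{-ikx_j}+Me^{-iky}\Big)\psi,\qquad\chi=e^{-iky}\psi .
\end{equation}
Then $g'S=\|\xi-M\chi/n\|^2$, and the $f$-sum rule gives
\begin{equation}\label{fsum}
\langle\xi,\Omega\xi\rangle=\frac{(N+M)k^2}{2n^2}=(g'+o(1))\,\omega_kS_B(k).
\end{equation}

\emph{Step 1: equation of motion.} We use the conservation laws for mass and momentum, as in the sum-rule approach of Ref.~\cite{puff}. Label all $N+1$ atoms by $\nu$, with masses $M_\nu$ and couplings $g_{\nu\nu'}$. For a real smooth vector field $v$ on the ring, let $J_v=\sum_\nu[v(x_\nu)\partial_\nu+\frac12v'(x_\nu)]$. The unitary $U_s=e^{sJ_v}$ moves all atoms along the flow of $v$ and preserves the form domain $H^1$. The form $\langle U_s\Phi,HU_s\Psi\rangle$ has coefficients that are smooth in $s$. Its derivative at $s=0$ is
\[
\Pi_v(\Phi,\Psi)=\sum_\nu\frac1{M_\nu}\Big[\langle\partial_\nu\Phi,v'(x_\nu)\partial_\nu\Psi\rangle-\tfrac14\langle\Phi,v'''(x_\nu)\Psi\rangle\Big]+\sum_{\nu<\nu'}g_{\nu\nu'}\langle\Phi,v'(x_\nu)\delta(x_\nu-x_{\nu'})\Psi\rangle .
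\]
Take $\Phi$ in the operator domain of $H$ and differentiate $\langle U_s\Phi,\Omega U_s(U_{-s}\psi)\rangle=0$. This needs only $\psi\in H^1$ and gives $\langle\Omega\Phi,J_v\psi\rangle=\Pi_v(\Phi,\psi)$.

By linearity we may set $v=e^{-ikx}$, for which $n\Omega\xi=ikJ_v\psi$. Collecting the terms linear in the density, and using $\omega_k^2=k^2(1+k^2/4)$, we obtain
\begin{equation}\label{eom}
\langle\Omega\Phi,\Omega\xi\rangle-\omega_k^2\langle\Phi,\xi\rangle=\frac{k^2}n\Big[\langle e^{iky}\Phi,P[e^{-ikx}]\psi\rangle+\frac1M\langle\partial_y\Phi,e^{-iky}\partial_y\psi\rangle+O(1+k^2)\langle\Phi,\chi\rangle\Big].
\end{equation}
If $\bar k<\infty$ and $\Phi$ is soft, the bound on $T_y$ shows that $e^{iky}\Phi$ is soft too. Proposition~\ref{stress} then gives
\begin{equation}\label{eom2}
\omega_k^{-2}\langle\Omega\Phi,\Omega\xi\rangle-\langle\Phi,\xi\rangle=\hat f\,\langle\Phi,\chi\rangle+o(1).
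\end{equation}

\emph{Step 2: first test state.} Let $\Phi_1=\omega_k(\Omega+\omega_k)^{-1}\xi$. For this state the left side of Eq.~(\ref{eom2}) equals $\langle\xi,\Omega\xi\rangle/\omega_k-\|\xi\|^2$. Moreover $\|\Phi_1\|\le\|\xi\|$ and $\langle\Phi_1,\Omega\Phi_1\rangle\le Ck^2$, by Eq.~(\ref{fsum}).

If $\bar k=\infty$, Eq.~(\ref{apriori}) bounds the right side of Eq.~(\ref{eom}), divided by $\omega_k^2$, by
\[
C(1+\|\xi\|)\big[k^{-2}+(k\sqrt n)^{-1}+n^{-1}\big].
\]
Hence $\|\xi\|^2=g'S_B+o(1)$, as claimed.

If $\bar k<\infty$, the sequence $\Phi_1/(1+\|\xi\|)$ is soft. Eq.~(\ref{eom2}) shows first that $\|\xi\|$ is bounded, and then that
\begin{equation}\label{test1}
\|\xi\|^2=g'S_B(k)-\hat f\,\big\langle\xi,\omega_k(\Omega+\omega_k)^{-1}\chi\big\rangle+o(1).
\end{equation}
For $\bar\eta=0$ we have $f=0$ and the proof is complete.

\emph{Step 3: the dressed impurity does not recoil.} Let $\bar\eta>0$. For smooth $h$ of compact support, the state $\Psi=(\rho(h)/n-\int h\varphi^2)\psi$ has bounded norm by Eq.~(\ref{apriori}). Its energy is
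\[
\langle\Psi,\Omega\Psi\rangle=\frac1{2n^2}\big\langle\rho(h'^2)+\rho(h')^2/M\big\rangle_\psi=O(1).
\]
So $\Psi$ is soft, and Eq.~(\ref{dens}) for the pair $\Psi,\psi$ gives $\|\Psi\|\to0$.

Since $\varphi^2$ is even and not constant, there is a real odd $h$ with $\int h'\varphi^2=1$. It satisfies $\int h\varphi^2=0$. Define $\chi'=e^{-ik[y+\rho(h)/n]}\psi$. By the previous paragraph, applied to $h$ and $h'$, we have $\|\chi'-\chi\|\to0$ and
\[
\langle\chi',\Omega\chi'\rangle=\frac{k^2}2\left[\frac{\langle\rho(h'^2)\rangle_\psi}{n^2}+\frac1M\Big\|\Big(1-\frac{\rho(h')}n\Big)\psi\Big\|^2\right]=o(\omega_k).
\]
There is therefore a sequence $\epsilon_n\to0$ for which the spectral projection $\Phi_2=\mathbf 1(\Omega\le\epsilon_n\omega_k)\chi$ satisfies $\|\Phi_2-\chi\|\to0$.

It follows that the scalar product in Eq.~(\ref{test1}) is $\langle\xi,\chi\rangle+o(1)$. Inserting $\Phi_2$ in Eq.~(\ref{eom2}) gives $\langle\chi,\xi\rangle=-\hat f+o(1)$. Hence $\|\xi\|^2=g'S_B+\hat f^2+o(1)$. \hfill$\Box$

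\subsection{Threshold for the Peak}

Fix $g'>0$ and let $N\to\infty$ with $g/\sqrt N\to\lambda\in[0,\infty]$. At any fixed momentum, in particular at the value $p=2\pi$ examined in Ref.~\cite{bbf}, Theorem~\ref{main} gives
\begin{equation}\label{low}
S(p)\to\frac{4(1-t)^2}{g'},\qquad t=\sqrt{1+\frac{\lambda^2}{4g'}}-\frac\lambda{2\sqrt{g'}} ,
\end{equation}
with $t=0$ for $\lambda=\infty$. The limit increases strictly with $\lambda$ and equals one when $t=1-\sqrt{g'}/2$. It exceeds one if and only if
\begin{equation}\label{boundary}
g'<4\qquad\text{and}\qquad\lambda>\lambda_c=\frac{g'\,(4-\sqrt{g'})}{4-2\sqrt{g'}} .
\end{equation}
An impurity with finite, $N$-independent coupling has $\lambda=0$, and its effect on $S$ disappears uniformly in $p$. A hard-core impurity gives $S(p)\to4/g'$, although it is a single atom among arbitrarily many.

The theorem also locates the maximum. The function $S_B$ rises linearly from $k=0$, while $\hat f_\eta$ is smooth and even. The maximum of the limiting curve therefore lies at $k>0$, that is, at $p$ proportional to $\sqrt{g'N}$. With $\eta=\lambda/\sqrt{g'}$, we have $\lim\sup_pS(p)>1$, the limit being $N\to\infty$, if and only if
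\begin{equation}
g'<\sup_{k>0}\frac{\hat f_\eta(k)^2}{1-S_B(k)} .
\end{equation}
For a hard-core impurity $\hat f_\infty(k)=\pi k/\sinh(\pi k/2)$, and the supremum is about $4.37$, attained near $k=0.36$.

None of these limits depends on $M$. Mean-field theory in the co-moving frame \cite{volosniev} gives the profile (\ref{phi}) with the reduced mass in place of the boson mass. Using that profile in the form factor would move the critical coupling from $4$ to $4(1+1/M)$, which is $8$ for equal masses. Theorem~\ref{main} shows that the asymptotic value is $4$. This does not conflict with the good accuracy of that approximation for moderate particle numbers and couplings \cite{brauneis}.

\subsection{Non-Interacting Majority}

For $g'=0$ the sign of the effect can be settled without any limit.

\begin{proposition}
For $g'=0$, every $N\ge2$, every $g\in[0,\infty]$ and every $p\ne0$,
\begin{equation}
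S(p)\ge1+(N-1)\big|\langle e^{-ip(x_1-y)}\rangle\big|^2 .
\end{equation}
\end{proposition}

\emph{Proof.} Replace $g\delta$ by a smooth potential. By the Feynman-Kac formula, $e^{-\tau H}1=\mathbb E_y\prod_ju_Y(x_j)$, where $Y$ is the Brownian path of the impurity and $u_Y>0$. Under the normalized measure $(e^{-\tau H}1)^2$, the bosons are thus independent and identically distributed once $y$ and the two paths are given. Let $Z$ be the conditional mean of $e^{-ip(x_1-y)}$. Then $\langle e^{-ip(x_1-x_2)}\rangle=\langle|Z|^2\rangle\ge|\langle Z\rangle|^2$. The inequality passes to the limit $\tau\to\infty$ and then to the contact and hard-core potentials, since the states converge in $L^2$. \hfill$\Box$

\section{Conclusions and Outlook}

We have obtained the large-$N$ structure factor of bosons with a mobile impurity directly from the many-body Hamiltonian. The peak found variationally for three atoms \cite{bbf} becomes the squared form factor of the depletion cloud, on top of the Bogoliubov background. At the lowest momenta it survives in the region (\ref{boundary}).

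The proof gives no rate of convergence. It does not locate the threshold when $g'\to0$ with $N$, because the error in Eq.~(\ref{result}) is then $o(1/g')$. It also does not cover $g'\to\infty$ or a fermionic majority. These regimes, and systems with several impurities, are natural next steps.

\appendix

\section{Coarse graining of the interaction}

We use Neumann bracketing, as in Ref.~\cite{yngvason}. Fix $y$ and the atoms outside an interval. What remains is a symmetric $H^1$ function of the $m$ atoms inside, with no boundary condition. A lower bound that holds there for all $m$ therefore holds on the ring. The first lemma trades kinetic energy for a softer interaction, in the spirit of Dyson's lemma \cite{dyson}.

\begin{lemma}\label{cell}
Let $J$ be an interval of length $r$, let $a$ be continuous with $\frac12\le a\le2$, and put $A=\int_Ja$ and $a_i=a(x_i)$. For $m$ atoms in $J$ and any $c>0$,
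\[
T+c\sum_{i<j}a_i\delta(x_i-x_j)\ge\frac cA\sum_{i<j}a_ia_j-260\,c^2m^2 .
\]
\end{lemma}

\emph{Proof.} Let $w(x,x')\ge0$ be the Neumann Green function of $a-\Lambda^{-2}\partial^2$ on $J$. Define
\[
\varrho(x)=\sum_ia_iw(x,x_i),\qquad G_i(x)=-\Lambda^{-2}a_i\partial_xw(x,x_i),\qquad G=\sum_iG_i .
\]
Each $G_i$ vanishes at both ends of $J$, jumps by $a_i$ at $x_i$ and decreases elsewhere, so $|G_i|\le2$. Also $G'=\sum_ia_i\delta(x-x_i)-a\varrho$.

Set $F_j=c\sum_{i\ne j}G_i(x_j)$. Expanding $\sum_j\|(\partial_j-F_j)\Phi\|^2\ge0$ and integrating by parts gives
\begin{equation}\label{sos}
T+c\sum_{i<j}a_i\delta(x_i-x_j)\ge c\sum_{i<j}a_ia_jw(x_i,x_j)-\tfrac12\sum_jF_j^2 .
\end{equation}

We need three estimates. First, $w(x,x)=\sup_vv(x)^2/\int(av^2+\Lambda^{-2}v'^2)$. Split $v$ into a constant and a part $v_\perp$ with $\int av_\perp=0$. Since $v_\perp$ has a zero, $v_\perp(x)^2$ is at most $r\|v_\perp'\|^2$ and at most $2\|v_\perp\|\|v_\perp'\|$. Hence
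\[
w(x,x)\le1/A+\zeta,\qquad\zeta=\min(\Lambda^2r,2\Lambda).
\]
The same bound holds for $w(x,x')$, because $w$ is positive definite.

Second, $\int a\varrho=\sum_ia_i$, so the Schwarz inequality gives
\[
\sum_{i,j}a_ia_jw(x_i,x_j)=\int a\varrho^2+\Lambda^2\int G^2\ge\frac1A\Big(\sum_ia_i\Big)^2+\Lambda^2\int G^2 .
\]

Third, let $\bar G_j$ be the mean of the one-sided values of $G$ at $x_j$. Integrating $(G^3/3)'$ over $J$ gives $\sum_j(a_j\bar G_j^2+a_j^3/12)=\int a\varrho\,G^2$. Thus $\sum_j\bar G_j^2\le8m(2/r+\zeta)\int G^2$. We also have $|F_j|\le c(|\bar G_j|+2)$.

The right side of Eq.~(\ref{sos}) is therefore at least
\[
\frac cA\sum_{i<j}a_ia_j+\Big[\tfrac12c\Lambda^2-8c^2m(2/r+\zeta)\Big]\int G^2-2cm\zeta-4c^2m .
\]
For $\Lambda=\max(64cm,\,8\sqrt{cm/r})$ the bracket is non-negative and $\zeta\le128cm$. \hfill$\Box$

Now divide an interval $I$ into cells $J$ of equal length $r\le1/16$, and define
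\[
h_J=\frac{a\mathbf 1_J}{(\int_Ja)^{1/2}},\qquad\sigma(h)=\frac{\rho(h)-n\int h}{\sqrt n}.
\]
The number of atoms in $J$ obeys
\begin{equation}\label{mJ}
m_J^2\le C\big[n^2r^2+nr\,\sigma(h_J)^2\big].
\end{equation}
Apply Lemma~\ref{cell} in each cell with $c=1/(n\sqrt r)$, and multiply by $\sqrt r$. For $\frac12\le a\le2$ this yields
\begin{equation}\label{coarse}
\sqrt r\,T_I+V_I[a]\ge\Big(\frac12-\frac Cn\Big)\sum_J\sigma(h_J)^2-\frac1{2n}\sum_J\rho(h_J^2)-C\sqrt r\,|I| .
\end{equation}
We also have $\rho(h_J^2)/2n\le1+C|\sigma(h_J)|/\sqrt{nr}$. So for fixed $r$, large $n$ and any weight $\tilde a\ge\frac12$,
\begin{equation}\label{coercive}
T_I[\tilde a]+V_I[a]\ge\tfrac14T_I+\tfrac14\sum_J\sigma(h_J)^2-C_r|I| .
\end{equation}

\section{Stress in a box away from the impurity}

The Bogoliubov energy per unit length is \cite{lieb}
\[
e_B=\frac1{2\pi}\int_0^\infty(\omega_q-q^2/2-1)\,dq=-\frac2{3\pi}.
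\]

\begin{lemma}\label{box}
There are absolute constants $C$ and $\epsilon_0\le\frac14$ with the following property. For $I=[0,R]$ with $R\ge1$ there is a number $\bar P_R$ such that, for $|\epsilon|\le\epsilon_0$ and $n\to\infty$,
\[
T_I[1+2\epsilon a]+V_I[1+\epsilon a]\ge Re_B+\epsilon\bar P_R\int_Ia-C(\epsilon^2R+\sqrt R)-o(1).
\]
The error is uniform in the number $m$ of atoms and in $a$, for $a$ in any compact set of continuous functions with $|a|\le1$.
\end{lemma}

\emph{Proof.} It suffices to bound the lower limit along sequences of particle numbers $m_n$, weights $a_n\to a$ and normalized states $\Phi_n$. We may assume that the expectation of the left side is bounded above. We take $h_J$ to be built from $1+\epsilon a_n$.

\emph{The limit $n\to\infty$.} By Eq.~(\ref{coercive}), $\langle T\rangle$ and $\langle\sigma(h_J)^2\rangle$ are bounded for each $r$. The Hoffmann-Ostenhof inequality \cite{ho} states that $\frac12|(\sqrt{\bar\rho})'|^2$ is at most the kinetic energy density, where $\bar\rho$ is the one-body density. Hence $\sqrt{\bar\rho}=\sqrt{m_n/R}+O(1)$. Since $\langle\sigma(h_J)\rangle$ is bounded, $m_n=nR+O(\sqrt n)$. Along a subsequence, $(m_n-nR)/\sqrt{nR}\to z$.

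Use the modes $e_0=R^{-1/2}$ and $e_q=\sqrt{2/R}\cos qx$, $q\in\pi\mathbb N/R$. Following Ref.~\cite{lnss}, regard $\Phi_n$ as a vector in the Fock space of the modes $q>0$, with annihilators $b_q$. There $T=\sum_q\frac12q^2b_q^\dagger b_q$ has compact resolvent. A subsequence thus converges to a unit vector $\Phi$, in norm and weakly in the form domain of $T$.

On vectors with a bounded number of excitations, $\sigma(h)$ converges to $\int hs$, where
\[
s(x)=ze_0+\sum_{q>0}e_q(x)(b_q+b_q^\dagger).
\]
So the bounded sequence $\sigma(h_J)\Phi_n$ converges weakly to $(\int h_Js)\Phi$. Also $\langle\rho(h_J^2)\rangle/n\to\int h_J^2$. By Eq.~(\ref{coarse}) and weak lower semicontinuity, the lower limit is at least the expectation in $\Phi$ of
\[
T[1+2\epsilon a-\sqrt r\,]+\tfrac12:\!(s,W_rs)\!:-\,1-C\sqrt rR .
\]
Here $W_r=\sum_J|h_J\rangle\langle h_J|$, and the colons denote normal ordering in the $b_q$. The term $-1$ bounds $-\frac12(e_0,W_re_0)$.

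As $r\to0$, the operators $0\le W_r\le2$ converge strongly to multiplication by $1+\epsilon a$. The expectation converges as well. For the pair term $\sum_q\langle b^\dagger(W_re_q)\Phi,b_q\Phi\rangle$ this follows by dominated convergence, since $\sum_qq^2\|b_q\Phi\|^2<\infty$ implies $\sum_q\|b_q\Phi\|<\infty$. We are left with $H_B+\epsilon P_B-1$, where
\[
H_B=T+\tfrac12\int:\!s^2\!:,\qquad P_B=2T[a]+\tfrac12\int a:\!s^2\!: .
\]

\emph{The quadratic problem.} Write $S_q=S_B(q)$ and $b_q=\alpha_qc_q-\beta_qc_q^\dagger$, with $\alpha_q\pm\beta_q=S_q^{\mp1/2}$. Then
\[
\langle H_B\rangle=D+\tfrac12\sum_{q>0}(\omega_q-q^2/2-1)=D+Re_B+O(1),\qquad D=\frac{z^2}2+\sum_q\omega_q\langle c_q^\dagger c_q\rangle .
\]
The coefficients satisfy
\[
q^2\alpha_q^2\le2\omega_q,\qquad \frac{S_q}{\omega_q}=\frac2{q^2+4},\qquad q^2\beta_q^2+|S_q-1|\le\frac C{1+q^2}.
\]

We bring $P_B$ into normal order in the $c_q$. The resulting constant is
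\[
\int a\sum_q\big[\beta_q^2e_q'^2+\tfrac12(S_q-1)e_q^2\big]=\bar P_R\int a+\frac1R\int a\sum_qd_q\cos2qx ,
\]
with $|d_q|\le C/(1+q^2)$ and $\bar P_R$ independent of $a$. By Parseval's identity the last term is $O(\sqrt R)$.

For the kinetic part, put $X(x)=\sum_qe_q'\alpha_qc_q$ and $Y(x)=\sum_qe_q'\beta_qc_q$. The remaining terms are
\[
\int a\big(\|X\Phi\|^2+\|Y\Phi\|^2-2\,\mathrm{Re}\langle X\Phi,Y^\dagger\Phi\rangle\big).
\]
We have $\int(\|X\Phi\|^2+\|Y\Phi\|^2)\le CD$ and $\int\|Y^\dagger\Phi\|^2\le C(D+R)$. These terms are thus $O(D+\sqrt{RD})$.

For the interaction, put $Z(x)=\sum_qe_q\sqrt{S_q}\,c_q$, so that $s=ze_0+Z+Z^\dagger$ and $\int\|Z\Phi\|^2\le D$. The terms containing $z$ or $Z^\dagger Z$ are $O(D)$. With $Z_q=\int ae_qZ$, the pair term obeys
\[
\Big|\int a\langle Z^2\rangle\Big|\le\sum_q\sqrt{S_q}\,\|c_q\Phi\|\,\|Z_q^\dagger\Phi\|\le\sqrt D\,\Big[\sum_q\frac2{q^2+4}\big(1+\|Z_q\Phi\|^2\big)\Big]^{1/2}\le C\sqrt{D(R+D)} .
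\]
The last step uses Bessel's inequality, $\sum_q\|Z_q\Phi\|^2\le\int\|Z\Phi\|^2$. Altogether,
\[
\langle H_B+\epsilon P_B\rangle\ge Re_B+\epsilon\bar P_R\int a+D-C|\epsilon|\big(D+\sqrt{RD}+\sqrt R\big)-C .
\]
For small $\epsilon_0$, minimizing over $D\ge0$ proves the lemma. \hfill$\Box$

\section{Upper bound on the energy}

Both correction terms below are familiar \cite{lieb,hakim,volosniev}. We need them together, as a bound for a mobile impurity at fixed $N$.

\begin{lemma}\label{upper}
$E\le N/2+\ell e_B+ne_I+o(n)$.
\end{lemma}

\emph{Proof.} Place the impurity in a fixed smooth wave packet $\Xi$ supported in $[-\delta,\delta]$, with $\delta<1$. Let $\tilde H$ be the Hamiltonian of the bosons in the potential $\eta\Xi^2$, and let $\tilde E(m)$ be its ground state energy for $m$ bosons. Then $E\le\tilde E(N)+C_\delta$.

Choose a smooth $\theta$ with $0\le\theta\le1$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. The energy $\tilde E(m)$ is non-decreasing in $m$. Adding an atom in the orbital $\theta/\|\theta\|$ gives $\tilde E(m+1)\le\tilde E(m)+1+C/\ell$ for $m<N$. No symmetrization is needed, because the unrestricted ground state is bosonic. Hence, for all $m$,
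\begin{equation}\label{canon}
\tilde E(N)-N\le\tilde E(m)-m+(m-N)_++\frac C\ell(N-m)_+ .
\end{equation}

We average this over a displaced quasi-free state in Fock space. Its mean field is $\sqrt{n_1}\,u$, with $n_1=n(1-\ell^{-3/4})$ and $u(x)=\varphi((|x|-\delta)_+)$. Its normal and anomalous correlations are $\theta\gamma\theta$ and $\theta\kappa\theta$, where $\gamma$ and $\kappa$ have the kernels
\[
\gamma(x-x')=\frac1\ell\sum_{q\ne0}\beta_q^2e^{iq(x-x')},\qquad\kappa(x-x')=-\frac1\ell\sum_{q\ne0}\alpha_q\beta_qe^{iq(x-x')},\qquad q\in\frac{2\pi}\ell\mathbb Z .
\]
This state exists: its fluctuations are those of the Bogoliubov vacuum after a beam splitter of transmission amplitude $\theta(x)$. Since $\beta_q^2\le\alpha_q\beta_q=1/2\omega_q$, both $\gamma(0)$ and $\kappa(0)$ are $O(\log\ell)$.

With $\hat N$ the number operator, Wick's theorem gives
\begin{align*}
\langle\tilde H-\hat N\rangle+\frac N2={}&\frac{n_1}2\int u'^2+\frac1{2n}\int(n_1u^2-n)^2+\eta n_1t^2+\frac12\mathrm{Tr}(-\partial^2\theta\gamma\theta)\\
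&+\int\theta^2\Big[\frac{n_1}nu^2\big(2\gamma(0)+\kappa(0)\big)-\gamma(0)\Big]+\frac1{2n}\int\theta^4\big(2\gamma(0)^2+\kappa(0)^2\big).
\end{align*}
The first three terms sum to at most $n(e_I+\delta)+o(n)$. This includes $\bar\eta=\infty$, where $t=0$. The next two equal
\[
\sum_{q\ne0}\big[(q^2/2+1)\beta_q^2-\alpha_q\beta_q\big]+o(\ell)=\ell e_B+o(\ell),
\]
and the last is $O(\log^2\ell)$.

The mean particle number is $N-\Delta$, with $\Delta=(1+o(1))\,n\ell^{1/4}$. The operator $2\gamma+2\kappa$ has eigenvalues $S_q-1\le0$, so
\[
\mathrm{Var}\,\hat N\le N+\mathrm{Tr}(\gamma+\gamma^2+\kappa^2)\le Cn\ell .
\]
Thus $\langle(\hat N-N)_+\rangle\le\mathrm{Var}\,\hat N/4\Delta=O(\ell^{3/4})$, and both correction terms in Eq.~(\ref{canon}) average to $o(n)$. Letting $\delta\to0$ finishes the proof. \hfill$\Box$

\section{Proof of Proposition~\ref{stress}}

Lemma~\ref{upper} gives $H-N/2\le\Omega+Cn$. Together with Eqs.~(\ref{split}) and (\ref{coercive}), this bounds each of $T_y$, $\eta\rho_0$, $T$, $T+V$ and $\sum_J\sigma(h_J)^2$ by $C(n+\Omega)$. Eq.~(\ref{coercive}) with the weights $\tilde a=1\mp a/2$ and $1\mp a/4$ also gives
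\[
\pm(2T[a]+V[a])\le4(T+V)+C\ell .
\]
With Eq.~(\ref{mJ}), this proves Eq.~(\ref{apriori}).

Soft sequences form a vector space, so by polarization we may take $\Psi=\Phi$. If $\|\Phi\|\to0$, the claims follow from Eq.~(\ref{apriori}). We may therefore assume $\|\Phi\|=1$, and it is enough to prove the claims along a subsequence of any given subsequence. Let $a_n$ be $\cos kx$ or $\sin kx$, and let $a$ be its locally uniform limit. The integral of $a_n$ over the ring is zero.

Let $nu_n(x)^2$ be the mean density at displacement $x$ from the impurity. By Eq.~(\ref{mJ}) and the Hoffmann-Ostenhof inequality, $u_n$ is bounded in $H^1_{\rm loc}$. We may assume that it converges to some $u\ge0$, weakly in $H^1_{\rm loc}$ and locally uniformly. We may also assume that the following limits exist:
\[
\tau=\lim\frac{\langle T_y\rangle}n,\qquad\Gamma=\lim\eta\,u_n(0)^2,\qquad Q=\lim\frac{\langle2T[a_n]+V[a_n]\rangle}n .
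\]
Note that $\langle\eta\rho_0\rangle=n\eta\,u_n(0)^2$.

We now bound $T[1+2\epsilon a_n]+V[1+\epsilon a_n]$ from below. Divide the ring into the zone $[-R,R]$, boxes of length $R$, and one leftover interval of length between $R$ and $2R$.

On $[-R,R]$ we use Eq.~(\ref{coarse}), the Hoffmann-Ostenhof inequality and $\langle\sigma(h_J)^2\rangle\ge\langle\sigma(h_J)\rangle^2$. Dividing by $n$, and letting $n\to\infty$ and then $r\to0$, gives the lower bound
\[
\tfrac12\int_{-R}^R\big[(1+2\epsilon a)u'^2+(1+\epsilon a)(1-u^2)^2\big].
\]
The leftover interval contributes at least $-CR$, by Eq.~(\ref{coercive}).

In the boxes we use Lemma~\ref{box}, since the translates of $a_n$ lie in a compact set. The integral of $a_n$ over all the boxes is at most $4R$ in modulus, so the terms with $\bar P_R$ add up to $o(n)$. The boxes therefore contribute at least $\ell e_B-C\ell(\epsilon^2+R^{-1/2})-o(n)$.

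Since $\Phi$ is soft, Lemma~\ref{upper} gives $\langle H\rangle-N/2\le\ell e_B+ne_I+o(n)$. The terms $\ell e_B$ cancel. Using $\ell\le g_0n$ and letting $R\to\infty$, we arrive at
\begin{equation}\label{master}
e_I-\tau-\Gamma+\epsilon Q\ge\tfrac12\int_{\mathbb R}\big[(1+2\epsilon a)u'^2+(1+\epsilon a)(1-u^2)^2\big]-C\epsilon^2
\end{equation}
for all $|\epsilon|\le\epsilon_0$.

First take $\epsilon=0$. If $\bar\eta<\infty$ then $\Gamma=\bar\eta u(0)^2$, and if $\bar\eta=\infty$ then $u(0)=0$ and $\Gamma\ge0$. Because $e_I$ is the minimum of Eq.~(\ref{GP}), Eq.~(\ref{master}) forces $\tau=0$, $u=\varphi$ and $\Gamma=t(1-t^2)$. This proves the statement about $T_y$ and Eq.~(\ref{dens}).

With these values and $\varphi'^2=f^2$, Eq.~(\ref{master}) becomes
\[
\epsilon Q\ge\tfrac32\,\epsilon\int af^2-C\epsilon^2
\]
for both signs of $\epsilon$. Hence $Q=\frac32\int af^2$, and by Eq.~(\ref{balance}),
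\[
\frac{\langle P[a_n]\rangle}n\to\frac32\int af^2+a(0)\,t(1-t^2)=\Big(1+\frac{\bar k^2}4\Big)\int af .
\]
Combining the cosine and the sine gives Eq.~(\ref{press}). \hfill$\Box$

\end{document}
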